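\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega_0}
\newcommand{\Ob}{\overline{\Omega}_0}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cf}{c_{\mathrm f}}
\newcommand{\cro}{c_{\mathrm r}}
\newcommand{\cs}{c^{\sharp}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{\textbf{Spreading speeds of a road-field predator-prey model:\\ a short proof and a correction}}
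\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper revisits the road-field predator-prey system of Xu, Ruan and Wang. Their main theorem states that predators fill the intersection of the half-disc invaded by the prey with the expansion shape of the single-species road-field model. We show that this is not always true, and we give a short proof whenever it is. More precisely, convergence to the coexistence state on that intersection holds if and only if the speed of the prey lies outside an explicit open interval, which is nonempty exactly when the road accelerates the predators. All other assertions of their theorem hold for all parameters. The proof follows the predators along a path with two straight pieces, one on the road and one in the field, and uses one explicit subsolution on each piece.
\end{abstract}

\section{Introduction}

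Linear features of a landscape change the way predators meet their prey. Wolves, for instance, move faster along seismic lines than through the surrounding forest \cite{McK}. For a single species, Berestycki, Roquejoffre and Rossi \cite{BRR13} described such a situation by the system
\begin{equation}\label{single}
\begin{cases}
\p_tv-d\Delta v=f(v), & (x,y)\in\Om,\ t>0,\\
\p_tw-D\p_{xx}w=\nu v(x,0,t)-\mu w, & x\in\R,\ t>0,\\
-d\p_yv(x,0,t)=\mu w-\nu v(x,0,t), & x\in\R,\ t>0,
\end{cases}
\end{equation}
where $v$ is the density in the \emph{field} $\Om=\R\times(0,\infty)$ and $w$ is the density on the \emph{road} $\R\times\{0\}$. For $f$ of KPP type, they proved that the road speeds up the invasion exactly when $D>2d$, and in \cite{BRR16} they determined the asymptotic expansion shape. Henderson and Lam \cite{HL} recovered this shape from a control problem. They showed that, in the accelerated directions, optimal paths first run along the road \emph{faster than the front on the road}, and then cross the field more slowly than the KPP speed.

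Spreading for predator-prey systems without a road was studied by Ducrot, Giletti and Matano \cite{DGM}. Ducrot and Jin \cite{DJ} found a shorter approach through pointwise estimates between the two species; see also \cite{Jin}. Recently, Xu, Ruan and Wang \cite{XRW} joined the two settings in the system
\begin{equation}\label{sys}
\begin{cases}
\p_tu-d_1\Delta u=u(1-u-av), & (x,y)\in\Om,\ t>0,\\
\p_tv-d_2\Delta v=v(-1+bu-v), & (x,y)\in\Om,\ t>0,\\
\p_tw-D\p_{xx}w=\nu v(x,0,t)-\mu w, & x\in\R,\ t>0,\\
\p_yu(x,0,t)=0,\quad -d_2\p_yv(x,0,t)=\mu w-\nu v(x,0,t), & x\in\R,\ t>0.
\end{cases}
\end{equation}
Here $u$ is the prey, $(v,w)$ are the predators, $d_1,d_2,D,\mu,\nu,a>0$ and $b>1$. The initial data satisfy
\begin{enumerate}[label=\textbf{(H\arabic*)}]
\item $u_0,v_0,w_0$ are continuous and compactly supported, $u_0\not\equiv0$, $(v_0,w_0)\not\equiv(0,0)$, and $0\le u_0\le1$, $0\le v_0\le b-1$, $0\le w_0\le\frac\nu\mu(b-1)$.
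\end{enumerate}
Their main result \cite[Theorem 2.8]{XRW} says that the prey spreads at the speed $c^*=2\sqrt{d_1}$, and that the two species coexist on the part of the single-species shape lying within distance $c^*$ of the origin.

That theorem cannot be proved as stated, because its coexistence assertion fails for some parameters. The optimal paths described above may overtake the prey, and predators which follow them starve. Example \ref{ex} gives a short numerical instance. We prove the coexistence assertion for exactly those parameters for which it is true, and all the other assertions for all parameters.

The proof in \cite{XRW} develops a spreading theory for a truncated road-field system, based on the generalized subsolutions that were built in \cite{BRR13,BRR16} from complex exponentials. We need none of this. One lemma on limits of translates handles the interaction of the two species. Two explicit real functions then carry a lower bound for $v$, first along the road and then across the field.

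Several ingredients are borrowed. The exponential solutions come from \cite{BRR13,BRR16}. The function $h$ below and the two-piece paths are the effective Hamiltonian and the optimal paths of \cite{HL}, in the tradition of \cite{Fr,ES}; we derive what we need about them and use no viscosity solutions. Lemma \ref{prey} is the idea of \cite{DJ}, which is also used in \cite{XRW}. The weighted Lyapunov functional follows \cite{DGGS,GS,XRW}, and we control its road term by a trace inequality. The moving bump of Lemma \ref{field} is classical. Lemma \ref{road} is a two-sided version of the familiar KPP device of subtracting a neighbouring exponential.

Section \ref{s2} contains the preliminaries and the main results. Section \ref{s3} proves the spreading theorem. Section \ref{s4}, which is not needed for that proof, treats the exceptional parameters.

\section{Preliminaries and Main Results}\label{s2}

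We write $z=(x,y)$, $B_c=\{z\in\Ob:|z|<c\}$, $r^\pm=\max\{\pm r,0\}$ and
\[
d=d_2,\qquad \delta=b-1,\qquad c^*=2\sqrt{d_1},\qquad \cf=2\sqrt{d\delta}.
\]
Interiors are taken relative to $\Ob$. The letter $C$ denotes positive constants.

\subsection{Known Results}

Throughout, $(u,v,w)$ is a bounded nonnegative classical solution of \eqref{sys} with (H1), and $(\bar v,\bar w)$ is the solution of \eqref{single} with $f(v)=v(\delta-v)$ and data $(v_0,w_0)$. For \eqref{single}, a subsolution bounded from above remains below a supersolution bounded from below if it starts below it \cite[Proposition 3.2]{BRR13}; the proof only uses that $f$ is Lipschitz. Together with the strong maximum principle and Hopf's lemma, this gives
\[
0<u\le1,\qquad 0<v\le\bar v\le\delta,\qquad 0<w\le\bar w\le\nu\delta/\mu\qquad(t>0).
\]
Note that $\p_yv\le0$ at any zero of $v$ on the road. Standard parabolic estimates bound the solution in $C^{2+\alpha,1+\alpha/2}$, uniformly for $t\ge1$ and up to the road.

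We quote two single-species results. The first is from \cite{AW}. Let $k,r,M>0$. A solution of $\p_t\phi-k\Delta\phi=\phi(r-M\phi)$ in $\R^2$, with nonnegative, nontrivial, compactly supported data, tends to $0$ uniformly on $|z|\ge ct$ if $c>2\sqrt{kr}$, and to $r/M$ uniformly on $|z|\le ct$ if $c<2\sqrt{kr}$. The second defines the set which appears in the main theorem.

\begin{lemma}[{\cite[Theorem 2.1 and Section 3]{BRR16}, \cite[Theorem 1.1]{BRR13}}]\label{BRR}
There is a convex set
\[
\cW=\{r(\sin\vartheta,\cos\vartheta):|\vartheta|\le\pi/2,\ 0\le r\le\varrho^*(\vartheta)\},
\]
with $\varrho^*\ge\cf$ continuous and even, such that for every $\e>0$, as $t\to\infty$, $\bar v\to0$ uniformly where $\dist(z/t,\cW)>\e$ and $\bar v\to\delta$ uniformly where $\dist(z/t,\Ob\setminus\cW)>\e$. Moreover, with $(p,q)=\sqrt{\delta/d}\,(\sin\vartheta,\cos\vartheta)$,
\begin{equation}\label{angle}
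\varrho^*(\vartheta)>\cf\iff Dp^2-\frac{\mu dq}{\nu+dq}>2\delta .
\end{equation}
The road speed $\cro:=\varrho^*(\pi/2)$ tends to $\infty$ as $D\to\infty$.
\end{lemma}

\subsection{Exponential Solutions and Paths}

The \emph{linear system} is \eqref{single} with $f(v)=\delta v$. For $\xi=(p,q)$ with $q\ge0$, the pair
\begin{equation}\label{exp}
e^{\lambda t-px}\Big(e^{-qy},\ \frac{\nu+dq}{\mu}\Big)
\end{equation}
satisfies its third equation. It is a supersolution if
\begin{equation}\label{disp}
\lambda\ge d|\xi|^2+\delta\qquad\text{and}\qquad\lambda\ge Dp^2-\frac{\mu dq}{\nu+dq},
\end{equation}
and a solution if both are equalities. Since the initial data have compact support, \eqref{disp} implies
\begin{equation}\label{upper}
v\le\bar v\le Ce^{\lambda t-\xi\cdot z}.
\end{equation}
Define $\beta(p)\ge0$ and $h(p)$ by
\[
g(q)=dq^2+\frac{\mu dq}{\nu+dq},\qquad g(\beta(p))=\big[(D-d)p^2-\delta\big]^+,\qquad h(p)=dp^2+d\beta(p)^2+\delta .
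\]
Then $\lambda=d|\xi|^2+\delta$ satisfies \eqref{disp} exactly when $q\ge\beta(p)$. If $\beta(p)>0$, the pair \eqref{exp} with $q=\beta(p)$ and $\lambda=h(p)$ solves the linear system; we call it $E_p$. Differentiation gives
\[
h'(p)=2p\big[d+(D-d)\,\omega(\beta(p))\big],\qquad \omega(q)=\frac{2dq}{g'(q)}=\frac{2q(\nu+dq)^2}{2q(\nu+dq)^2+\mu\nu}.
\]
Here $\omega$ is increasing, $\omega(0)=0$, and $\beta\equiv0$ if $D\le d$. Hence $h$ is even and $C^1$, and $h'$ is an increasing bijection of $\R$. Set
\[
L(\zeta)=\frac{|\zeta|^2}{4d}-\delta,\qquad \ell(s)=\max_{p\in\R}\,\big(ps-h(p)\big),\qquad J(z)=\max_{q\ge\beta(p)}\big(\xi\cdot z-d|\xi|^2-\delta\big).
\]
One may think of $L(\zeta)$ and $\ell(s)=J(s,0)$ as the rates of loss at velocity $\zeta$ in the field and at velocity $s$ on the road. By \eqref{upper} and Lemma \ref{BRR}, $J\le0$ on $\cW$. An interior point $z$ has $(1+\e)z\in\cW$ for some $\e>0$, so
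\begin{equation}\label{Jneg}
J<0\ \text{ in the interior of }\cW;\qquad\text{in particular }\ell(s)<0\ \text{ for }|s|<\cro .
\end{equation}

Let $s=h'(p)$, $q=\beta(p)$ and $\zeta=2d(p,q)$, so that $\ell(s)=ps-h(p)$ and $L(\zeta)=h(p)-2\delta$. If $q=0$, then $\ell(s)=L(s,0)$. If $q>0$, then $p\beta'(p)=2(g(q)+\delta)/g'(q)>q$ because $qg'(q)\le2g(q)$, and therefore
\begin{equation}\label{key}
\ell(s)-L(\zeta)=2dq\,\big(p\beta'(p)-q\big)>0 .
\end{equation}
The critical speed of this paper is
\[
\cs:=h'(p^\sharp),\qquad\text{where }p^\sharp>0\text{ is defined by }h(p^\sharp)=2\delta .
\]
If $D\le2d$, then $p^\sharp=\sqrt{\delta/d}$ and $\cs=\cf$. If $D>2d$, then $\beta(p^\sharp)>0$, so $\ell(\cs)>0$ by \eqref{key}; thus $\cs>\cro>\cf$.

For $c>0$, let $\cR_c\subset B_c$ be the set of points
\begin{equation}\label{path}
z=\tau(s,0)+(1-\tau)\zeta,\quad\text{where}\quad 0\le\tau<1,\quad |s|<c,\quad\zeta\in B_c,\quad \tau\ell(s)^++(1-\tau)L(\zeta)<0 .
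\end{equation}
These points are reached with a net gain by a two-piece path whose speed stays below $c$.

\begin{lemma}\label{geom}
The set $\cR_c$ contains $(x,0)$ whenever $|x|<\min\{c,\cro\}$. If $c\notin(\cf,\cs)$, it contains the interior of $\cW\cap\overline B_c$.
\end{lemma}

\begin{proof}
For the first claim take $|x|<|s|<\min\{c,\cro\}$ with $xs\ge0$, $\tau=x/s$ and $\zeta=0$, and use \eqref{Jneg}. Taking $\tau=0$ shows that $B_{\min\{c,\cf\}}\subset\cR_c$, which settles the case $c\le\cf$.

Let $c\ge\cs$, and let $z$ be interior to $\cW$ with $y>0$. Let $\xi=(p,q)$ realize $J(z)<0$. If $q>\beta(p)$, then $z=2d\xi$ and $L(z)=J(z)<0$, so $z\in B_{\cf}\subset\cR_c$. Otherwise $q=\beta(p)$, and optimality in $q$ gives $y\le2dq$. Hence $q>0$, and optimality along the curve $q=\beta(p)$ gives $x+\beta'(p)y=h'(p)$. Put
\[
s=h'(p)=2dp+2dq\beta'(p),\qquad\zeta=2d\xi,\qquad1-\tau=\frac{y}{2dq}\in(0,1].
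\]
Then $z=\tau(s,0)+(1-\tau)\zeta$ and $\tau\ell(s)+(1-\tau)L(\zeta)=J(z)<0$. By \eqref{key}, $L(\zeta)<0$. So the last inequality in \eqref{path} holds whatever the sign of $\ell(s)$, and $|\zeta|<\cf\le c$. Finally $h(p)=L(\zeta)+2\delta<2\delta$, whence $|p|<p^\sharp$ and $|s|<\cs\le c$.
\end{proof}

\subsection{Main Results}

Let $\cV=\cW\cap\overline B_{c^*}$ and $(u^*,v^*,w^*)=\big(\frac{a+1}{ab+1},\frac{b-1}{ab+1},\frac{\nu(b-1)}{\mu(ab+1)}\big)$. The suprema over $z$ below are taken in $\Ob$.

\begin{theorem}\label{main}
Assume {\rm(H1)}.
\begin{enumerate}[label=\rm(\roman*)]
\item For every $c>c^*$, $\displaystyle\lim_{t\to\infty}\sup_{|z|\ge ct}u(z,t)=0$.
\item For every $\e>0$,
\begin{gather}
\lim_{t\to\infty}\ \sup_{\dist(z/t,\cV)>\e}v(z,t)=0,\label{vdie}\\
\lim_{t\to\infty}\ \sup_{\dist(z/t,\,\cV\cup(\Ob\setminus B_{c^*}))>\e}|u(z,t)-1|=0,\label{uone}
\end{gather}
and, provided that $c^*\notin(\cf,\cs)$,
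\begin{equation}\label{coex}
\lim_{t\to\infty}\ \sup_{\dist(z/t,\,\Ob\setminus\cV)>\e}\big(|u(z,t)-u^*|+|v(z,t)-v^*|\big)=0 .
\end{equation}
\item If $0\le c<\min\{c^*,\cro\}$, then $\displaystyle\lim_{t\to\infty}\sup_{|x|\le ct}|w(x,t)-w^*|=0$.

If $c>\min\{c^*,\cro\}$, then $\displaystyle\lim_{t\to\infty}\sup_{|x|\ge ct}w(x,t)=0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 2.8]{XRW}, except for the proviso before \eqref{coex}. The proviso is void when $D\le2d_2$. The next result shows that it cannot be weakened.

\begin{theorem}\label{fail}
Assume {\rm(H1)} and $\cf<c^*<\cs$.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a point $z$ in the interior of $\cV$ such that $v(tz,t)\to0$ as $t\to\infty$. Thus \eqref{coex} is false for all small $\e$.
\item If in addition $b\le2$ and $c^*\le\cro$, then \eqref{vdie}--\eqref{coex} hold with $\cV$ replaced by the convex hull $\cH$ of $\overline B_{\cf}\cup([-c^*,c^*]\times\{0\})$.
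\end{enumerate}
\end{theorem}

For all parameters we obtain coexistence on $\cR_{c^*}$ (Theorem \ref{persist}). We do not determine the exact shape in the part of the exceptional range not covered by Theorem \ref{fail}(ii).

\section{Spreading Speeds for \texorpdfstring{\eqref{sys}}{(1.2)} with (H1)}\label{s3}

\subsection{A Lemma on Limits of Translates}

Let $z_n\in\Ob$ and $t_n\to\infty$. After extracting a subsequence, either $y_n$ converges or $y_n\to\infty$. Translate the solution by $(x_n,0,t_n)$ in the first case and by $(x_n,y_n,t_n)$ in the second. A further subsequence converges locally in $C^{2,1}$ to a \emph{limit} $(\tilde u,\tilde v,\tilde w)$, which we consider for $t\le0$ only. In the first case it solves \eqref{sys}. In the second it solves the first two equations in the whole plane, and everything below that concerns the road is to be omitted. In both cases the translates of $(z_n,t_n)$ converge to a point with $t=0$.

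\begin{lemma}\label{limit}
Every limit has the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item If $\tilde u$ has a zero at time $0$, then $\tilde u\equiv0$. If $\tilde u$ or $\tilde v$ has a zero at time $0$, then $\tilde v\equiv0$ and $\tilde w\equiv0$.
\item If $\inf\tilde u>0$ and $\tilde v\equiv0$, then $\tilde u\equiv1$.
\item If $\inf\tilde u>0$ and $\inf\tilde v>0$, then $(\tilde u,\tilde v,\tilde w)\equiv(u^*,v^*,w^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the tildes.

(a) By the strong maximum principle and Hopf's lemma, a zero of $u$ (or $v$) at time $0$ forces $u\equiv0$ (or $v\equiv0$). If $v\equiv0$, the boundary condition gives $w\equiv0$. If $u\equiv0$, then $(v,w)$ is a bounded subsolution of \eqref{single} with $f(v)=-v$. For $dq^2=\frac12$, $q>0$ and small $\kappa>0$, that system has the supersolution
\[
e^{-\kappa(t-t_0)}\Big(1+e^{-qy},\ \frac{2\nu+dq}{\mu}\Big);
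\]
in the whole plane use $e^{-(t-t_0)}$. Compare $(v,w)$ with a fixed large multiple of it from time $t_0$ on, and let $t_0\to-\infty$. This gives $v\equiv0$.

(b) Compare $u$ with the solution of $\phi'=\phi(1-\phi)$, $\phi(t_0)=\inf u$, and let $t_0\to-\infty$.

(c) A similar comparison gives $w\ge\frac\nu\mu\inf v>0$. So all components stay in a compact subset of $(0,\infty)$, on which $H(r,r^*):=r-r^*-r^*\ln(r/r^*)$ is comparable to $(r-r^*)^2$. For $0<\e\le1$ let $\chi=\sech(\e x)\sech(\e y)$. Then $\p_{xx}\chi\le\e^2\chi$, $\p_{yy}\chi\le\e^2\chi$, and $\p_y\chi=0$ on the road. Consider
\[
\mathcal E(t)=\int_{\Om}\chi\Big(\frac baH(u,u^*)+H(v,v^*)\Big)dz+\int_{y=0}\chi H(w,w^*)\,dx .
\]
The reaction and exchange terms contribute to $\mathcal E'$ through the identities
\begin{gather*}
\tfrac ba(u-u^*)(1-u-av)+(v-v^*)(-1+bu-v)=-\tfrac ba(u-u^*)^2-(v-v^*)^2,\\
\Big(1-\frac{v^*}v\Big)(\mu w-\nu v)+\Big(1-\frac{w^*}w\Big)(\nu v-\mu w)=-\frac{v^*(\nu v-\mu w)^2}{\mu vw}.
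\end{gather*}
Integration by parts therefore yields $\mathcal E'\le C\e^2\mathcal E-\mathcal D$, where
\[
\mathcal D=\int_{\Om}\chi\Big(\frac ba(u-u^*)^2+(v-v^*)^2+dv^*\frac{|\nabla v|^2}{v^2}\Big)dz+\int_{y=0}\chi\,\frac{v^*(\nu v-\mu w)^2}{\mu vw}\,dx .
\]
On the road we have $\mu(w-w^*)=\nu(v-v^*)-(\nu v-\mu w)$ and
\[
(v(x,0,t)-v^*)^2\le2\int_0^1\big((v-v^*)^2+(\p_yv)^2\big)dy .
\]
Since $\chi(x,0)\le2\chi(x,y)$ for $0\le y\le1$, it follows that $\mathcal E\le C\mathcal D$. These constants do not depend on $\e$. For small $\e$ we get $\mathcal E'\le-\kappa\mathcal E$ with $\kappa>0$. As $\mathcal E$ is bounded on $(-\infty,0]$, it vanishes identically.
\end{proof}

We say that $u$ \emph{persists at} $z\in\Ob$ if $\liminf u(z_n,t_n)>0$ whenever $t_n\to\infty$ and $z_n/t_n\to z$, and likewise for $v$. In that case there is $\kappa>0$ such that $u(z',t)\ge\kappa$ for $t\ge1/\kappa$ and $|z'/t-z|\le\kappa$, since otherwise $\kappa=1/n$ would produce a bad sequence. So every limit along such a sequence has $\inf\tilde u>0$. By Lemma \ref{limit}(c),
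\begin{equation}\label{both}
\text{if $u$ and $v$ persist at $z$ and $z_n/t_n\to z$, then every limit is $(u^*,v^*,w^*)$.}
\end{equation}

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem \ref{main}(i), of \eqref{vdie} and of the second part of (iii)]
The even extension of $u$ in $y$ satisfies $\p_tu-d_1\Delta u\le u(1-u)$ in $\R^2$, so (i) follows from \cite{AW}.

Let $t_n\to\infty$ and $\dist(z_n/t_n,\cV)>\e$. Along a subsequence, either $|z_n|\ge ct_n$ for some $c>c^*$, or $z_n/t_n$ converges to a point outside $\cW$. In the first case $u(z_n,t_n)\to0$. In the second $v(z_n,t_n)\le\bar v(z_n,t_n)\to0$. In both cases Lemma \ref{limit}(a) gives $\tilde v\equiv0$ and $\tilde w\equiv0$. This proves \eqref{vdie}, and the choice $z_n=(x_n,0)$ proves the claim for $w$.
\end{proof}

\subsection{Lower Estimates}

\subsubsection{Persistence of the prey}

\begin{lemma}\label{prey}
The prey persists at every point of $B_{c^*}$. Moreover, for $c<c^*$ and $\sigma>0$ there are $\eta,T_0>0$ such that
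\begin{equation}\label{growth}
\p_tv-d\Delta v\ge(\delta-\sigma)v\qquad\text{wherever }\ t\ge T_0,\ \ |z|\le ct\ \text{ and }\ v\le\eta .
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\sigma<1/a$. There is $N$ such that $v\le\sigma$ wherever $t\ge N$ and $u\le1/N$; otherwise some limit would contradict Lemma \ref{limit}(a). Hence $v\le\sigma+N\delta u$ for $t\ge N$, and the even extension of $u$ satisfies
\[
\p_tu-d_1\Delta u\ge u\big(1-a\sigma-(1+aN\delta)u\big)\qquad(t\ge N).
\]
By \cite{AW}, $u$ persists at $z$ if $|z|<2\sqrt{d_1(1-a\sigma)}$. Let $\sigma\to0$.

If the second claim failed, there would be points with $t_n\to\infty$, $|z_n|\le ct_n$ and $v(z_n,t_n)\to0$ at which $-1+bu-v<\delta-\sigma$. But a limit along them has $\inf\tilde u>0$ and $\tilde v\equiv0$, so $\tilde u\equiv1$ by Lemma \ref{limit}(b). This is a contradiction.
\end{proof}

\subsubsection{Persistence of predators}

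The first subsolution carries a lower bound across the field.

\begin{lemma}\label{field}
Let $0<c<c^*$, $\sigma>0$ and $R=\pi\sqrt{d/\sigma}$. There are $\kappa,T_1>0$ with the following property. Suppose that $t_0\ge T_1$, $|x_0|\le ct_0$, $0<m\le1$ and
\[
v(\cdot,t_0)\ge m\quad\text{on }[x_0-R,x_0+R]\times[0,2R].
\]
Then, for all $T>0$ and all $\zeta\in B_c$ with $L(\zeta)+2\sigma\le0$,
\[
v\big((x_0,R)+T\zeta,\ t_0+T\big)\ge\kappa\min\big\{1,\ me^{-(L(\zeta)+2\sigma)T}\big\}.
\]
\end{lemma}

\begin{proof}
Fix $c'\in(c,c^*)$ and take $\eta,T_0$ from \eqref{growth} for $c'$ and $\sigma$. If $T_1\ge T_0$ is large, the given square, moved with velocity $\zeta$, stays in $\Ob\cap\{|z|\le c't\}$. On $[-R,R]^2$ set
\[
\Phi(z)=e^{-\zeta\cdot z/(2d)}\cos\frac{\pi x}{2R}\cos\frac{\pi y}{2R}\le M:=e^{cR/d}.
\]
Choose $k\in[0,-L(\zeta)-2\sigma]$ so that $me^{kT}$ equals the minimum in the statement. Put $\kappa=\eta/(2M)$ and
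\[
\phi(z,t)=\kappa m\,e^{k(t-t_0)}\,\Phi\big(z-(x_0,R)-(t-t_0)\zeta\big),\qquad t_0\le t\le t_0+T .
\]
We may assume $\eta\le1$. Then $\phi\le\eta$, and $\phi<v$ at time $t_0$ and on the boundary of the moving square. Inside the square,
\[
\p_t\phi-d\Delta\phi=\Big(k+\frac{|\zeta|^2}{4d}+\frac\sigma2\Big)\phi<(\delta-\sigma)\phi .
\]
At a first contact point of $v$ and $\phi$, \eqref{growth} would give $(\p_t-d\Delta)(v-\phi)>0$, which is impossible. So $v>\phi$, and we evaluate at the centre of the square at time $t_0+T$.
\end{proof}

By Lemma \ref{limit}(a), $v(z_n,t_n)\to0$ implies $v(z_n+(0,R),t_n)\to0$. To prove persistence, it is thus enough to bound the latter quantity from below.

Let $|z|<\min\{c^*,\cf\}$ and $z_n/t_n\to z$. Choose $c\in(|z|,c^*)$ and $\sigma>0$ with $L(z)+2\sigma<0$. Apply Lemma \ref{field} with $t_0=T_1$, $x_0=0$, $T=t_n-T_1$, $\zeta=z_n/T$ and a fixed small $m$. It gives $v(z_n+(0,R),t_n)\ge\kappa m$ for large $n$. Hence $v$ persists at $z$, and by \eqref{both},
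\begin{equation}\label{core}
(v,w)\to(v^*,w^*)\quad\text{uniformly on }|z|\le c_0t,\quad\text{for every }c_0<\min\{c^*,\cf\}.
\end{equation}

The second subsolution carries a lower bound from this region along the road.

\begin{lemma}\label{road}
Let $s=h'(p)$ with $\beta(p)>0$ and $|s|<c^*$, and let $\sigma,R>0$. For all large $T$,
\[
v\big(\cdot,(1+\sigma)T\big)\ge e^{-(\ell(s)^++4\sigma)T}\quad\text{on }[sT-R,sT+R]\times[0,2R].
\]
\end{lemma}

\begin{proof}
By symmetry assume $p>0$, and write $q=\beta(p)$, $\ell=\ell(s)$.

\emph{Step 1. Construction.} Fix $c\in(s,c^*)$ and $0<c_0<\min\{c,\cf\}$. Choose positive $\gamma,\alpha,\theta$, in this order, so small that $2\gamma<c_0\sigma$, $2p\gamma<\sigma$, $\beta(p\pm\alpha)>0$, $\theta<e^{-2qR}$, $\mu\theta\le\min\{dq^2,\sigma\}$ and
\[
0\le r_\pm:=h(p\pm\alpha)-h(p)\mp\alpha s+\mu\theta\le\frac{\alpha\gamma}2 .
\]
This is possible because $h$ is convex and $h'(p)=s$. Let
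\[
F=e^{(h(p)-\mu\theta)t-px}\Big(e^{-qy}-\theta,\ \frac{\nu+dq}\mu\Big).
\]
In the three equations of the linear system, the left side minus the right side equals the exponential factor of $F$ times
\[
-\theta\big(dq^2+\mu(e^{-qy}-\theta)\big),\qquad-\theta dq,\qquad-\theta\nu,
\]
respectively. All three are negative, so $F$ is a strict subsolution. So is $F$ minus any solution. With $k=2\sigma+\ell^-$, define for $0\le t\le T$
\[
(\phi,\psi)=e^{-2p\gamma T-kt}\Big[F-e^{-\alpha\gamma T}\big(E_{p+\alpha}+E_{p-\alpha}\big)\Big].
\]
Then
\begin{equation}\label{sub}
\p_t\phi-d\Delta\phi<(\delta-k)\phi,\qquad\p_t\psi-D\p_{xx}\psi<\nu\phi-(\mu+k)\psi,\qquad-d\p_y\phi<\mu\psi-\nu\phi,
\end{equation}
where $\phi$ is evaluated at $y=0$ in the last two inequalities.

\emph{Step 2. Size and location.} With $X=x-st$,
\[
\phi=e^{-2p\gamma T-(\ell^++2\sigma+\mu\theta)t-pX}\Big[e^{-qy}-\theta-\sum_\pm e^{\mp\alpha X+r_\pm t-\alpha\gamma T}e^{-\beta(p\pm\alpha)y}\Big],
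\]
and $\psi$ has the same form with positive constants in place of the functions of $y$. If $\phi>0$, then $y<q^{-1}\ln(1/\theta)$. If $\phi>0$ or $\psi>0$, then $|X|\le\gamma T+C$, with $C$ independent of $T$. Hence, for large $T$,
\begin{equation}\label{size}
\phi,\psi\le Ce^{-p\gamma T},\qquad\text{and both are nonpositive where }|z|>st+c_0\sigma T .
\end{equation}
At $t=T$, for $|X|\le R$ and $y\le2R$, the sum is $O(e^{-\alpha\gamma T/2})$, while $e^{-qy}-\theta\ge e^{-2qR}-\theta>0$. Since $2p\gamma+\mu\theta<2\sigma$, we have $\phi\ge e^{-(\ell^++4\sigma)T}$ there for large $T$.

\emph{Step 3. Comparison.} It remains to show that $(v,w)$, evaluated at time $\sigma T+t$, stays above $(\phi,\psi)$. For large $T$ both inequalities are strict at $t=0$, by \eqref{core} and \eqref{size}. If the order were lost, there would be a first contact, because $v,w>0$ and $\phi,\psi$ are positive only on a bounded set. By \eqref{size}, the contact occurs where $|z|\le c(\sigma T+t)$, and at a value below the number $\eta$ of \eqref{growth}. We use \eqref{sub} in each of the three possible cases.
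\begin{itemize}
\item If $v=\phi$ with $y>0$, then $(\p_t-d\Delta)(v-\phi)>(k-\sigma)v>0$ by \eqref{growth}.
\item If $w=\psi$, then $(\p_t-D\p_{xx})(w-\psi)>\nu(v-\phi)+kw>0$.
\item If $v=\phi$ with $y=0$, then $-d\p_y(v-\phi)>\mu(w-\psi)\ge0$.
\end{itemize}
None of these can hold at a first contact.
\end{proof}

\begin{theorem}\label{persist}
For all values of the parameters, $u$ and $v$ persist at every point of $\cR_{c^*}$.
\end{theorem}

\begin{proof}
For $u$ this is Lemma \ref{prey}. Write $z\in\cR_{c^*}$ as in \eqref{path}, with $s=h'(p)$. If $\tau=0$ or $\beta(p)=0$, then $L(z)\le\tau\ell(s)+(1-\tau)L(\zeta)<0$ by the convexity of $L$. Thus $|z|<\min\{c^*,\cf\}$, and \eqref{core} applies.

Otherwise fix $c<c^*$ larger than $|s|$ and $|\zeta|$. For small $\sigma>0$ we have $\tau_\sigma:=(1+\sigma)\tau<1$, $\zeta_\sigma:=\frac{1-\tau}{1-\tau_\sigma}\zeta\in B_c$ and
\begin{equation}\label{gain}
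\tau\big(\ell(s)^++4\sigma\big)+(1-\tau_\sigma)\big(L(\zeta_\sigma)+2\sigma\big)<0 .
\end{equation}
Let $z_n/t_n\to z$. Lemma \ref{road} with $T=\tau t_n$ supplies the hypothesis of Lemma \ref{field} with
\[
t_0=\tau_\sigma t_n,\qquad x_0=s\tau t_n,\qquad m=e^{-\tau(\ell(s)^++4\sigma)t_n}.
\]
Apply Lemma \ref{field} over the remaining time $t_n-t_0$, with the velocity $(z_n-(x_0,0))/(t_n-t_0)$. This velocity lies in $\Ob$ and tends to $\zeta_\sigma$. By \eqref{gain}, the minimum in that lemma equals $1$ for large $n$. So $v(z_n+(0,R),t_n)\ge\kappa$.
\end{proof}

\subsubsection{Convergence}

\begin{proof}[End of the proof of Theorem \ref{main}]
In each remaining assertion $z/t$ ranges over a bounded set. It therefore suffices to identify the limits along sequences from that set with $t_n\to\infty$ and $z_n/t_n\to z$.

For \eqref{coex}, $z$ is interior to $\cV$. For the first part of (iii), $z=(x,0)$ with $|x|<\min\{c^*,\cro\}$. In both cases $z\in\cR_{c^*}$ by Lemma \ref{geom}, and we conclude by Theorem \ref{persist} and \eqref{both}.

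For \eqref{uone}, $z\in B_{c^*}\setminus\cV$. Then $\inf\tilde u>0$ by Lemma \ref{prey}, and $\tilde v\equiv0$ by \eqref{vdie}. So $\tilde u\equiv1$ by Lemma \ref{limit}(b).
\end{proof}

\section{Spreading Speeds for \texorpdfstring{\eqref{sys}}{(1.2)} in the Exceptional Range}\label{s4}

The following upper bound takes into account that predators die ahead of the prey.

\begin{lemma}\label{starve}
Let $\xi=(p,q)$ with $q\ge0$, let $0\le p_0\le p$, and assume that
\[
\lambda>d|\xi|^2+\delta,\qquad\lambda>\lambda_0+c^*(p-p_0),\qquad\lambda_0>d(p_0^2+q^2)-1 .
\]
If $v(x,0,t)\le Ce^{\lambda_0t-p_0x}$ for all $x\in\R$ and $t\ge0$, then $v\le Ce^{\lambda t-\xi\cdot z}$ for $x\le c^*t$ and large $t$.
\end{lemma}

\begin{proof}
Let $G=e^{\lambda t-\xi\cdot z}$, $G_0=e^{\lambda_0t-p_0x-qy}$ and $\mathcal L=\p_t-d\Delta+1-bu$. Then
\[
\mathcal Lv=-v^2\le0,\qquad\mathcal LG\ge\kappa G,\qquad\mathcal LG_0=(\kappa_0-bu)G_0,
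\]
where $\kappa,\kappa_0>0$ are the gaps in the first and third assumed inequalities. Choose $c>c^*$ with $\lambda>\lambda_0+c(p-p_0)$. Where $x\le ct$, the ratio $G_0/G$ tends to $0$ uniformly as $t\to\infty$. Where $x\ge ct$, so does $u$, by Theorem \ref{main}(i). Hence there is $T$ such that $\mathcal L(G+G_0)\ge0$ in $\Om$ for $t\ge T$.

On the road, $v\le CG_0$ by assumption. At time $T$, $v\le CG$ by \eqref{upper}, applied with the same $\xi$ and a large growth rate. Since $v$ is bounded, the scalar maximum principle in the half-plane gives $v\le C(G+G_0)$ for $t\ge T$. Finally, $G_0\le G$ for $x\le c^*t$.
\end{proof}

\begin{example}\label{ex}
Take $d_1=4$, $d_2=1$ and $b=2$, so that $c^*=4$ and $\cf=2$. Take $D$ so large that $\cro>6$. The convex set $\cW$ contains $(0,0)$, $(0,2)$ and $(\cro,0)$, so the point $(3,1)$ is interior to $\cV$. Since $v\le1$, Lemma \ref{starve} applies with $\xi=(\frac12,\frac{\sqrt3}2)$, $\lambda_0=p_0=0$ and $\lambda=2.1$. It gives
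\[
v(3t,t,t)\le Ce^{-t/4}\qquad\text{for large }t,
\]
whereas \cite[Theorem 2.8]{XRW} asserts that this quantity tends to $v^*>0$.
\end{example}

\begin{proof}[Proof of Theorem \ref{fail}]
(i) Here $D>2d$, so $\beta(p^\sharp)>0$ and $p^\sharp<\sqrt{\delta/d}$. Since $h'(p^\sharp)>c^*$, we can choose $p_0\in(0,p^\sharp)$ with $h(p^\sharp)-h(p_0)>c^*(p^\sharp-p_0)$. Then choose $p\in(p^\sharp,\sqrt{\delta/d})$ so close to $p^\sharp$ that
\[
2\delta>h(p_0)+c^*(p-p_0).
\]
Define $q>0$ by $d|\xi|^2=\delta$, where $\xi=(p,q)$, and let $\lambda_0=h(p_0)$. Then $\lambda_0\ge dp_0^2+\delta>d(p_0^2+q^2)-1$, and $v(x,0,t)\le Ce^{\lambda_0t-p_0x}$ by \eqref{upper}. So Lemma \ref{starve} applies for every $\lambda>2\delta$. Consequently $v(tz,t)\to0$ whenever $z\in B_{c^*}$ and $\xi\cdot z>2\delta$.

On the other hand, $h(p)>2\delta=d|\xi|^2+\delta$ means that $q<\beta(p)$. Thus $\lambda=2\delta$ violates the second inequality in \eqref{disp}. By \eqref{angle}, $\varrho^*>\cf$ in the direction of $\xi$. The point $2d\xi$ has length $\cf<c^*$, so it is interior to $\cV$, and $\xi\cdot2d\xi=2\delta$. The point $z=(1+\e)2d\xi$ with small $\e>0$ has the required properties.

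(ii) An interior point of $\cH$ has the form $\tau(s,0)+(1-\tau)\zeta$ with $0\le\tau<1$, $|s|<c^*$ and $\zeta\in B_{\cf}$. As $\ell(s)<0$ by \eqref{Jneg}, it belongs to $\cR_{c^*}$.

Now let $z\in\overline B_{c^*}\setminus\cH$, with $x\ge0$ by symmetry. Then $x<c^*$. In the first quadrant, $\cH$ is cut out by the half-planes $\xi\cdot z\le2\delta$ with $d|\xi|^2=\delta$, $q>0$ and $0<p\le2\delta/c^*$. So $\xi\cdot z>2\delta$ for one such $\xi$. Since $dq^2<\delta\le1$ and $v$ is bounded, Lemma \ref{starve} applies with $\lambda_0=p_0=0$ and any $\lambda\in(2\delta,\xi\cdot z)$. Hence $v(z_n,t_n)\to0$ whenever $z_n/t_n\to z$. With these two facts, the proofs of \eqref{vdie}--\eqref{coex} apply to $\cH$ without change.
\end{proof}

\begin{remark}
The step of \cite{XRW} that fails is Proposition 2.7(b). It says that the support of the field component of the subsolution from \cite{BRR16} is translated rigidly with velocity $c(\sin\vartheta,\cos\vartheta)$, and Lemma 3.7 there uses this to keep the support behind the prey. This property is not part of \cite[Lemma 4.1]{BRR16}, and it cannot hold when $|\vartheta|<\pi/2$ and $c>\cf$. Indeed, such a support would leave the road, and the result would be a compactly supported subsolution of the scalar KPP equation spreading faster than $\cf$.
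\end{remark}

\end{document}
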